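\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Am}{Am}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{Anisotropic degenerations and the Brauer group of cubic surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:X\to S$ be a cubic surface bundle over a smooth projective surface over an algebraically closed field of characteristic different from $3$. We give a combinatorial formula for the group of all unramified Brauer classes of $X$ that come from $k(S)$, with no further assumption on $S$ or on the fibres. This is the whole unramified Brauer group, except possibly for two special kinds of monodromy. It can be larger than Pirutka's group $H^2_{nr,\pi}$, which we also determine in general. The formula extends to bundles of Fano hypersurfaces of any prime degree.
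\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and let $X$ be an integral projective variety over $k$. If $X$ is stably rational, then the unramified Brauer group $\Br_{nr}(X)$ of its function field is zero. This is the obstruction of Artin and Mumford \cite{AM}. The specialization method \cite{V,CTP,Sch1} has widened its reach: one singular variety with a suitable unramified class, called a \emph{reference variety}, prevents every variety that degenerates to it from being stably rational.

Such classes are often found on fibrations $\pi:X\to S$. Following Colliot-Th\'el\`ene and Ojanguren \cite{CTO}, one looks for a class over $K=k(S)$ whose ramification disappears on $X$. Over rational surfaces there are formulas for conic bundles, quadric surface bundles and involution surface bundles, see \cite{P1,KT2}. For cubic surface bundles, Auel, B\"ohning and Pirutka \cite{ABP} found a necessary condition: a reduced fibre over a ramification curve consists of three planes permuted cyclically. Pirutka \cite{P2} then introduced the subgroup $H^2_{nr,\pi}$ of classes from $K$ that vanish on the generic fibre after completing $S$ at any point of positive codimension. She computed it in \cite[Theorem 4.6]{P2} under five assumptions: $k$ has characteristic zero, $S$ is rational, the generic fibre is minimal, the fibres in codimension one are reduced, and the locus of three cyclically permuted planes has simple normal crossings. For later work on del Pezzo surfaces of degree $2$ and on non-closed ground fields, see \cite{L1,L2}.

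In this note we compute the whole \emph{vertical} group
$$\Br_{vert}(X)=\mathrm{Im}[\Br K\to \Br k(X)]\cap \Br_{nr}(X)$$
for every cubic surface bundle over every smooth projective surface, in characteristic different from $3$ (Theorem \ref{formula}). The formula rests on two local results. Proposition \ref{dim1} lists the degenerations along a curve that absorb the ramification of a class from the base. We call them \emph{anisotropic}. There are three types, and each determines a cyclic cubic extension $\gamma$ of the function field of the curve. Proposition \ref{dim2} treats a point $P$ where two such curves cross. It replaces the infinitely many valuations centred at $P$ by one test on a cubic form over $k$, and we call $P$ \emph{admissible} if it passes. Let $C_1,\dots,C_r$ be the anisotropic curves on a suitable blow-up of $S$. If $S$ is rational and the generic fibre is minimal, the result reads
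$$
\Br_{vert}(X)\simeq\left\{\underline a\in(\Z/3)^r\ \middle|\
\begin{array}{l}
\sum_i a_i\partial_P\gamma_i=0\ \text{ for all closed points }P,\\[2pt]
a_i\partial_P\gamma_i=0\ \text{ if }P\in C_i\cap C_j\text{ is not admissible}
\end{array}\right\}.
$$
The proof works for bundles of Fano hypersurfaces of any prime degree. It also gives $H^2_{nr,\pi}$ for all cubic surface bundles over surfaces, assuming only $\mathrm{char}\,k\ne3$ (Corollary \ref{relative}).

The vertical group is all of $\Br_{nr}(X)$ when the fibres have dimension at least $3$. The same holds for cubic surfaces unless the Galois group preserves a double-six or a set of nine lines. In these two cases $\Br_{vert}(X)$ has index at most $9$ in $\Br_{nr}(X)$. The quotient can be nonzero \cite{ABP}. We give a criterion for its vanishing (Proposition \ref{horizontal}), but we do not determine it in general.

The classes outside $H^2_{nr,\pi}$ give further reference varieties (Corollary \ref{reference}). An example is the quartic fourfold
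$$xu_1^3+yu_2^3+zu_3^3-3\ell\,u_1u_2u_3+m\,(xyz-\ell^3)=0$$
in $\PP^5$, for suitable linear forms $\ell,m$ in $x,y,z$. Its projection to $\PP^2_{[x:y:z]}$ has $H^2_{nr,\pi}=0$, while $\Br_{nr}=\Z/3$. We deduce that the torsion order of a very general complex quartic fourfold is divisible by $3$.

Two ideas in the proofs are borrowed. That an anisotropic cubic form over a complete field defines a norm goes back to Springer \cite{Sp}. Extending a fibration across a crossing point after taking roots of the local equations follows Kresch and Tschinkel \cite{KT1}.

Section \ref{sstrategy} sets up the problem, section \ref{sexample} treats the example, and section \ref{sformula} contains the local results and the formula.

\subsubsection*{Notations and reminders.}
All fields contain $k$, and all valuations are trivial on $k$. We fix a prime $p$ invertible in $k$ and a compatible system of roots of unity. In positive characteristic, Brauer groups and the groups $H^1(\kappa)=H^1(\kappa,\Q/\Z)$ stand for their parts of order prime to the characteristic. We identify $H^1(\kappa)[p]$ with $\kappa^*/\kappa^{*p}$ and write it additively. A nonzero $\gamma$ in this group defines a cyclic extension $\kappa_\gamma/\kappa$ of degree $p$. A general reference is \cite{CTS}.

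\paragraph{Residues.} A discrete valuation $v$ on a field $F$, with residue field $\kappa$, gives a residue map $\partial_v:\Br F\to H^1(\kappa)$. If $F$ is complete, its kernel is $\Br\kappa$. The residue of a symbol $(a,b)\in\Br F[p]$ is the class of $a^{v(b)}/b^{v(a)}$. If $(L,w)$ is an extension of $(F,v)$ with ramification index $e$ and residue field $\lambda$, then
\begin{equation}\label{funct}
\partial_w(\alpha_L)=e\,(\partial_v\alpha)_\lambda .
\end{equation}
The group $\Br_{nr}(X)$ consists of the classes in $\Br k(X)$ with zero residue at all discrete valuations.

\paragraph{Surfaces.} Let $S$ be a smooth projective surface over $k$ and let $K=k(S)$. For $x\in S$ we write $K_x$ for the field of fractions of $\widehat\OO_{S,x}$, and $K_D$ when $x$ is the generic point of a curve $D$. The complex
\begin{equation}\label{BO}
0\to\Br S\to\Br K\xrightarrow{\ \partial_D\ }\bigoplus_D H^1(k(D))\xrightarrow{\ \partial_P\ }\bigoplus_P\Q/\Z
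\end{equation}
is exact at $\Br S$ and $\Br K$. Its cohomology at the next term is $H^3_{\acute et}(S,\Q/\Z)$, which is zero if $S$ is rational \cite{AM,BO}. The residue is injective on $\Br K_D$, by Tsen's theorem. For a closed point $P$, a class in $\Br K_P$ is determined by its residues at the height one primes of $\widehat\OO_{S,P}$, by purity.

Let $t_1,t_2$ be local parameters at $P$. Suppose that near $P$ a class $\alpha\in\Br K$ is unramified outside $t_1t_2=0$ and has residues killed by $p$. Put $c=\partial_P\partial_{t_1}\alpha\in\Z/p$. Comparing residues gives $\alpha=\pm c\,(t_1,t_2)$ in the Brauer group of $\widehat\OO_{S,P}[1/t_1t_2]$. This ring maps to every complete discretely valued field $L\supset K$ whose valuation is centred at $P$, so
\begin{equation}\label{local}
\alpha_L=\pm c\,(t_1,t_2)_L .
\end{equation}

\paragraph{Cubic surfaces.} For a smooth projective variety $Y$ over a field $F$, let $\Am(Y)$ be the kernel of $\Br F\to\Br Y\subset\Br F(Y)$. If $Y$ is a cubic surface with geometric Picard group $\Lambda$, there is an exact sequence
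\begin{equation}\label{HS}
0\to\Pic Y\to\Lambda^{G_F}\to\Br F\to\Br Y\to H^1(F,\Lambda).
\end{equation}
In particular $\Am(Y)=0$ if $\Lambda^{G_F}$ has rank one. More precisely, $\Am(Y)$ is zero unless $Y$ contracts to a non-split Severi--Brauer surface, whose class then generates $\Am(Y)\simeq\Z/3$. This is \cite[Proposition 5.3]{CTKM}, applied over the perfect closure of $F$.

\section{The strategy for hypersurface bundles}\label{sstrategy}

\subsection{Hypersurface bundles}

Fix $n>p$. A \emph{hypersurface bundle} over $S$ is given by a vector bundle $E$ of rank $n$, a line bundle $\mathcal L$, and a section $f$ of $S^p(E^\vee)\otimes\mathcal L$ that defines a smooth hypersurface $Y$ over $K$. We write $\pi:X\to S$ for the closure of $Y$ in $\PP(E)$. Flatness is not required, so every smooth hypersurface of degree $p$ in $\PP^{n-1}_K$ occurs. \emph{Cubic surface bundles} are the case $p=3$, $n=4$. We denote by $\Delta\subset S$ the reduced curve on which the discriminant of $f$ vanishes.

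A form is \emph{semistable} if some homogeneous $\mathrm{SL}_n$-invariant of positive degree is nonzero on it. Forms with nonzero discriminant are semistable. Fix invariants $J_0,\dots,J_N$ of the same degree $d>0$ whose common zeros are the forms that are not semistable. They satisfy
\begin{equation}\label{inv}
J_l(f\circ g)=(\det g)^{pd/n}J_l(f)\qquad(g\in \mathrm{GL}_n),
\end{equation}
and they define the \emph{moduli map} $[J_0(f):\dots:J_N(f)]:S\dashrightarrow\PP^N$.

\begin{defi}
The bundle is \emph{prepared} if $\Delta$ has simple normal crossings and the moduli map is a morphism.
\end{defi}

Every bundle becomes prepared after blowing up finitely many points and pulling back $f$. This changes neither $K$ nor $Y$.

\subsection{Strategy}

Let $B\subset\Br K$ be the inverse image of $\Br_{nr}(X)$, so that
$$\Br_{vert}(X)=B/\Am(Y).$$
By (\ref{BO}), a class in $B$ is determined modulo $\Br S$ by its residues along curves. We first find the residues allowed by a single valuation of $K$. We then find the conditions imposed by all valuations centred at a closed point.

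\begin{defi}\label{defR}
Let $F$ be a complete discretely valued field with residue field $\kappa$, and let $f$ be a form over $F$. We denote by $R(f)\subset H^1(\kappa)$ the subgroup of classes $\chi$ with the following property. For every extension $L/F$ of complete discretely valued fields, with ramification index $e$ and residue field $\lambda$, such that $f$ has a nontrivial zero over $L$, one has $e\chi_\lambda=0$.
\end{defi}

For a hypersurface bundle and a discrete valuation $v$ of $K$, we write $R_v$ for this group over the completion $K_v$. We write $R_D$ if $v$ is given by a curve $D$, and we call $D$ \emph{anisotropic} if $R_D\ne0$.

\begin{lemma}\label{valuative}
A class $\alpha\in\Br K$ is unramified at all discrete valuations of $K(Y)$ above $v$ if and only if $\partial_v\alpha\in R_v$.
\end{lemma}
\begin{proof}
The condition is sufficient by (\ref{funct}), applied to the completions of $K(Y)$. Conversely, let $L/K_v$ be as in the definition, with uniformizer $\varpi$, and let $y\in Y(L)$. Choose \'etale coordinates $u_1,\dots,u_{n-2}$ on $Y$, defined over $K$, near the image of $y$. Let $L'$ be the completion of $L(T_1,\dots,T_{n-2})$ for the Gauss valuation. For large $M$, Hensel's lemma gives a point of $Y(L')$ with coordinates $u_i(y)+\varpi^MT_i$. These are algebraically independent over $K$, so the point defines an embedding $K(Y)\subset L'$. Hence $\alpha_{L'}$ is unramified. By (\ref{funct}), $e\,\partial_v\alpha$ vanishes over $\lambda(T_1,\dots,T_{n-2})$, and therefore over $\lambda$.
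\end{proof}

\begin{rema}\label{split}
Write $F=\kappa((t))$. If $f$ reduces to a geometrically integral hypersurface $Y_0$, then $f$ has a zero over $\kappa(Y_0)((t))$, and so $R(f)=0$. Hence all anisotropic curves are components of $\Delta$.
\end{rema}

\subsection{Vertical classes and specialization}

We now compare $\Br_{vert}(X)$ with $\Br_{nr}(X)$.

\begin{prop}\label{horizontal}
If $n\ge5$, then $\Br_{nr}(X)=\Br_{vert}(X)=B$. For a cubic surface bundle, $\Br_{nr}(X)/\Br_{vert}(X)$ has order at most $9$. It is zero in each of the following cases:
\begin{itemize}
\item[(a)] $G_K$ preserves neither a double-six nor a set of nine lines of $Y$;
\item[(b)] for some curve $D$, the scheme $X\times_S\OO_{S,D}$ is regular and its closed fibre is a cone over a smooth plane cubic.
\end{itemize}
\end{prop}
\begin{proof}
By purity, $\Br_{nr}(X)\subset\Br Y$. If $n\ge5$, then $\Br K\to\Br Y$ is an isomorphism \cite[Appendix A]{PV}. For cubic surfaces, the quotient embeds in $H^1(K,\Lambda)$ by (\ref{HS}). Swinnerton-Dyer \cite{SD} showed that this group is $0$, $\Z/2$, $(\Z/2)^2$, $\Z/3$ or $(\Z/3)^2$. He also showed that an element of order $2$ gives a Galois-stable double-six, and that one of order $3$ gives a partition of the lines into three Galois-stable sets of nine. This proves the bound and (a).

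In case (b), let $\mathcal X$ be the base change of $X$ to the strict henselization of $\OO_{S,D}$, whose field of fractions we call $F$. Let $l\ne\mathrm{char}\,k$ be a prime. The cone without its vertex is a line bundle over the cubic, and the zero section is a hyperplane section. By proper base change, $H^2(\mathcal X,\mu_l)\simeq\Z/l$ is therefore generated by $\OO(1)$. The Kummer sequence shows that $\Br\mathcal X=0$ and that $\Pic Y_F$ has rank one. An unramified class lies in $\Br\mathcal X$ by purity, so it vanishes on $Y_F$. Finally $\Lambda^{G_F}=\Lambda^{G_K}$, and
$$H^1(G,\Lambda)=(\Lambda\otimes\Q/\Z)^G/(\Lambda^G\otimes\Q/\Z)$$
for $G=G_K$ and $G=G_F$. Hence $H^1(K,\Lambda)\to H^1(F,\Lambda)$ is injective, and every unramified class is vertical.
\end{proof}

We say that $\alpha\in\Br K$ is \emph{locally trivial on $Y$} if it vanishes in the completion of $K(Y)$ at every discrete valuation that is nontrivial on $K$. Such a class lies in $B$. This is the property that Schreieder's method \cite{Sch1,Sch2} uses; compare \cite[Proposition 2.5]{P2}. Recall that the \emph{torsion order} of a proper variety is the least $e\geq1$ such that $e$ times the generic point is rationally equivalent, over the function field, to a zero-cycle defined over the ground field.

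\begin{prop}\label{spec}
Let $\alpha$ be locally trivial on $Y$, with image of order $p$ in $\Br K(Y)$. Let $Z$ be a projective variety with $k(Z)=K(Y)$, such that every discrete valuation centred in $Z^{sing}$ is nontrivial on $K$; for instance $Z=X$. Then a proper geometrically integral variety that degenerates to $Z$ is not stably rational. If $\mathrm{char}\,k=0$ and its torsion order is finite, this order is divisible by $p$.
\end{prop}
\begin{proof}
Let $Z'\to Z$ be a smooth alteration of degree prime to $p$, and let $z\in Z'$ be a scheme point above $Z^{sing}$. Blowing up $z$ gives a discrete valuation that is nontrivial on $K$ and whose residue field is purely transcendental over $\kappa(z)$. Since $\alpha$ vanishes in the completion, $\alpha|_z=0$. By \cite[Proposition 3.1]{Sch1}, a nonzero unramified $p$-torsion class with this vanishing property implies the first assertion.

In characteristic zero, take for $Z'$ a resolution that is an isomorphism over the smooth locus. Let $e$ be the torsion order and let $\delta$ be the generic point of $Z'$. The relation defining $e$ specializes to $Z$. By the localization sequence, $e\delta$ is then rationally equivalent on $Z'_{k(Z)}$ to the sum of a zero-cycle defined over $k$ and one supported above $Z^{sing}$. Evaluating $\alpha$ on this relation gives $e\alpha=0$ in $\Br k(Z)$.
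\end{proof}

\section{Norm forms and an example}\label{sexample}

In this section $p=3$. The following lemma lets us ignore terms of higher order in a norm equation.

\begin{lemma}\label{norm}
Let $(L,w)$ be a complete discretely valued field and let $a,b\in L^*$. Assume that $a$ is not a cube, and let $N$ be the norm of $L(a^{1/3})/L$.
\begin{itemize}
\item[(i)] One has $w\big(N(x_1+a^{1/3}x_2+a^{2/3}x_3)\big)=\min_i w(a^{i-1}x_i^3)$ for $x_i\in L$.
\item[(ii)] If $w(N\xi+bN\eta)>\min\{w(N\xi),w(bN\eta)\}$ for some $\xi,\eta\in L(a^{1/3})$, then $(a,b)=0$ in $\Br L$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $3\nmid w(a)$, the nonzero terms $a^{(i-1)/3}x_i$ have distinct valuations. Otherwise we may assume that $a$ is a unit. Its residue is not a cube, so the residues of $1,a^{1/3},a^{2/3}$ are linearly independent.

(ii) The element $-bN\eta/N\xi$ is a unit with residue $1$, hence a cube. So $b$ is a norm.
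\end{proof}

Let $\ell=c(x+y+z)$, with $c\in k^*$ and $27c^3\ne1$. Then $g=xyz-\ell^3$ defines a smooth cubic $C\subset\PP^2$. Let $m$ be a linear form whose line meets $C$ transversally at a point $Q$ with $xyz\neq0$.

\begin{prop}\label{example}
Let $\pi:X\to\PP^2_{[x:y:z]}$ be the cubic surface bundle defined by
$$f=mg\,u_0^3+xu_1^3+yu_2^3+zu_3^3-3\ell\,u_1u_2u_3 .$$
The class $\alpha=(y/x,\,g/x^3)$ is locally trivial on $Y$, and its image generates $\Br_{nr}(X)\simeq\Z/3$. It does not vanish in $K_C(Y)$, so $H^2_{nr,\pi}(k(X)/k,\Z/3)=0$.
\end{prop}
\begin{proof}
The proof does not use section \ref{sformula}. Write $f=mg\,u_0^3+\Phi$. The plane cubic $\Phi=0$ is smooth where $xyz\,g\ne0$, so $Y$ is smooth.

On the lines $x=0$ and $y=0$ the form $g=-\ell^3$ is a cube. Hence $\alpha$ is unramified outside $C$, and $\partial_C\alpha=y/x$. These two lines are tangent to $C$ at distinct flexes $P_x,P_y$. Thus $y/x$ has divisor $3(P_y-P_x)$ on $C$. It is not a cube, because $C$ has genus one. From now on we set $x=1$.

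\emph{Local triviality.} Let $(L,w)$ be a completion of $K(Y)$ with $w$ nontrivial on $K$. If $w$ is centred at a closed point, then $\alpha_L=0$ by (\ref{local}). If it is centred at a curve $D\ne C$, then $\alpha$ already vanishes over $K_D$. Suppose that it is centred at $C$. We may assume that $y$ is not a cube in $L$. With $\xi=u_1+y^{1/3}u_2+\ell y^{-1/3}u_3$, the equation $f=0$ becomes
$$N\xi+mg\,u_0^3=-(g/y)\,u_3^3 .$$
By Lemma \ref{norm}(i), the right side has valuation greater than $w(N\xi)$. So $(y,mg)_L=0$ by Lemma \ref{norm}(ii). The class $(y,m)$ is unramified along $C$, hence zero over $K_C$. Therefore $\alpha_L=0$.

\emph{Nonvanishing.} The parameters $m,g$ at $Q$ give an embedding $K_C\subset F=k((m))((g))$. In $F$ the elements $y,z$ are cubes. After rescaling the variables we have
$$f=mg\,u_0^3+U_1^3+U_2^3+U_3^3-3\mu\,U_1U_2U_3,\qquad 1-\mu^3=g/yz .$$
Consider the nine planes $\mu U_i+\zeta U_{i+1}+\zeta^2U_{i+2}=0$, where $i\in\Z/3$ and $\zeta^3=1$. On such a plane, $f$ restricts to $g\,(mu_0^3+U_i^3/yz)$. This defines three lines, which are conjugate over $F$ since $m$ is not a cube. The planes all contain the point $[1:0:0:0]\notin Y$, so no two share a line of $Y$. We have thus found all $27$ lines, and each Galois orbit is a plane section. Hence $\Lambda^{G_F}$ has rank one, and so does $\Lambda^{G_{K_C}}$. It follows that $\Am(Y_{K_C})=0$, and $\alpha\ne0$ in $\Br K_C(Y)$.

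\emph{The whole group.} The fibre over the generic point of a curve $D\ne C$ is geometrically integral. Indeed, for the line $m=0$ it is a cone over a smooth cubic. For any other $D$, the coefficient $mg$ is nonzero and $\Phi$ is not the cube of a linear form. So $R_D=0$ by Remark \ref{split}. By Hensel's lemma $f$ has a zero over $K_C(y^{1/3})$, so $R_C\subset\langle y\rangle$. Lemma \ref{valuative} gives $B=\langle\alpha\rangle$. We conclude by Proposition \ref{horizontal}(b), applied to the line $m=0$.
\end{proof}

The lower bounds for torsion orders of hypersurfaces in \cite{CL,Sch2,LS} give the factor $3$ for very general fourfolds only from degree $5$ on. The example gives it in degree $4$.

\begin{coro}
The torsion order of a very general complex quartic fourfold is divisible by $3$.
\end{coro}
\begin{proof}
It degenerates to the quartic $Z=\{\Phi+mg=0\}\subset\PP^5$. Outside the plane $x=y=z=0$, the variety $Z$ is isomorphic to the open set $u_0\ne0$ of $X$. A singular point of $Z$ on this plane would satisfy $u_1^3=u_2^3=u_3^3=3c\,u_1u_2u_3$, which is impossible since $27c^3\ne1$. So Proposition \ref{spec} applies to $Z$.
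\end{proof}

\section{Local analysis and the formula}\label{sformula}

\subsection{Dimension one}

Let $F=\kappa((t))$, with valuation $v$ and arbitrary residue field $\kappa\supset k$. Let $f$ be a form of degree $p$ on an $F$-vector space $V$ of dimension $n>p$. Given a basis $e_1,\dots,e_n$, we write $f(\sum x_ie_i)=\sum_Ic_Ix^I$.

\begin{defi}
A \emph{weighted basis} is a basis together with integers $m=(m_1,\dots,m_n)$ such that
\begin{equation}\label{weights}
p\,v(c_I)\ge I\cdot m\quad\text{for all }I.
\end{equation}
Its \emph{initial form} $f_0$ is the reduction of $f(\sum t^{-m_i/p}x_ie_i)$. This is a form over $\kappa$ whose monomials satisfy $p\mid I\cdot m$. For $j\in\Z/p$, the $j$-th \emph{piece} is the restriction of $f_0$ to the variables $x_i$ with $m_i\equiv j$.

Let $\gamma\in H^1(\kappa)[p]$ be nonzero. A weighted basis is a \emph{$\gamma$-basis} if each piece can be written $c\,N_{\kappa_\gamma/\kappa}\circ\xi$, where $c\in\kappa^*$ and $\xi$ is an injective $\kappa$-linear map to $\kappa_\gamma$.
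\end{defi}

Multiplying the $e_i$ by powers of $t$, we can always arrange that $0\le m_i<p$ without changing $f_0$.

\begin{prop}\label{dim1}
The group $R(f)$ is nonzero if and only if $f$ has a $\gamma$-basis for some $\gamma$. In that case $n\le p^2$, one has $R(f)=\langle\gamma\rangle\simeq\Z/p$, and in any $\gamma$-basis
\begin{equation}\label{normformula}
v\big(f(\textstyle\sum x_ie_i)\big)=\min_i\,(p\,v(x_i)+m_i).
\end{equation}
\end{prop}
\begin{proof}
Suppose first that there is a $\gamma$-basis, with $0\le m_i<p$. Each piece has at most $p$ variables, so $n\le p^2$. Let $(L,w)$ be an extension of $F$ with $e\gamma_\lambda\ne0$. Then $p\nmid e$, and $\kappa_\gamma\otimes\lambda$ is a field, so the pieces have no nontrivial zero over $\lambda$. For $0\neq x\in L^n$ put $\rho=\min_i(p\,w(x_i)+em_i)$. Since $p\nmid e$, all indices attaining the minimum have the same weight $j$. By (\ref{weights}), a term $c_Ix^I$ involving a variable of another weight has valuation greater than $\rho$. The sum of the remaining terms has valuation exactly $\rho$, because the $j$-th piece has no zero over $\lambda$. Hence $w(f(x))=\rho$, and $f(x)\ne0$. This proves $\gamma\in R(f)$. The case $L=F$ gives (\ref{normformula}).

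Now let $\chi\in R(f)$ be nonzero. We construct a $\chi$-basis in three steps.

\emph{Step 1: $\chi$ has order $p$, and $v\circ f$ is ultrametric.} The form $f$ has no nontrivial zero over $F$. So for linearly independent $x,y\in V$, the polynomial $h(T)=f(Tx+y)$ has degree $p$. An irreducible factor of $h$ defines an extension $L/F$ over which $f$ has a zero. By corestriction, $e\chi_\lambda=0$ implies that $\chi$ is killed by $e[\lambda:\kappa]=[L:F]$. Adding over the factors gives $p\chi=0$. Then $p$ divides each $[L:F]$, so $h$ is irreducible. Its roots therefore all have the same valuation, and each coefficient of $h$ has valuation at least $\min\{v(f(x)),v(f(y))\}$. Hence
\begin{equation}\label{ultra}
v(f(x+y))\ge\min\{v(f(x)),v(f(y))\}.
\end{equation}
This also holds when $x,y$ are dependent.

\emph{Step 2: a weighted basis.} By (\ref{ultra}), $|f|^{1/p}$ is a norm on $V$. As $F$ is complete, the sets $M_j=\{x: v(f(x))\ge j\}$ are lattices, and $M_{j+p}=tM_j$. Lift bases of the spaces $M_j/M_{j+1}$, for $0\le j<p$, to a basis $e_1,\dots,e_n$ of $M_0$. Put $m_i=v(f(e_i))$.

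Let $q$ be a positive integer prime to $p$. Over $L=\kappa(T_1,\dots,T_n)((t^{1/q}))$ the group $R(f_L)$ contains the nonzero class $q\chi$. So (\ref{ultra}) holds over $L$. Applying it to $\sum T_it^{r_i}e_i$, with $r_i\in\frac1q\Z$, gives
$$\min_I\,(v(c_I)+I\cdot r)\ \ge\ \min_i\,(pr_i+m_i).$$
We now vary $q$ and let $r_i$ tend to $-m_i/p$. This gives (\ref{weights}).

\emph{Step 3: the pieces.} Let $\phi$ be the $j$-th piece. By the choice of the $e_i$, it has no nontrivial zero over $\kappa$. If it has at most one variable, there is nothing to prove. Otherwise, restrict $\phi$ to a line defined over $\kappa$. The result is the reduction of an irreducible polynomial $t^{-j}f(Tx+y)$ with unit leading coefficient. By Hensel's lemma it is, up to a constant, a power of an irreducible polynomial. It has prime degree and no root in $\kappa$, so it is irreducible. It is separable because $p\ne\mathrm{char}\,k$.

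Thus the projective hypersurface $W=\{\phi=0\}$ is integral and generically smooth. By Hensel's lemma, $f$ has a zero over $\kappa(W)((t))$. So $\chi$ vanishes over $\kappa(W)$, that is, $\kappa_\chi\subset\kappa(W)$. Then $W$ has $p$ conjugate components over $\kappa_\chi$. They are hyperplanes, since $W$ has degree $p$. Hence $\phi=c\,N_{\kappa_\chi/\kappa}\circ\xi$, and $\xi$ is injective because $\phi$ has no zero over $\kappa$. We have found a $\chi$-basis.

The basis of Step 2 does not depend on $\chi$. Since $n>p$, one of its pieces has at least two variables, and $\kappa_\chi$ is the field of definition of a linear factor of that piece. So all nonzero elements of $R(f)$ define the same extension, and $R(f)$ has order $p$.
\end{proof}

\begin{ex}\label{types}
Let $p=3$ and $n=4$. Let $N$ be the norm of the unramified extension of $F$ with residue field $\kappa_\gamma$. Let $\xi,\eta$ denote linear maps to its ring of integers that are injective modulo $t$. Up to a scalar and a change of basis, the forms with $R(f)=\langle\gamma\rangle$ are the following:
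$$
\begin{array}{cll}
\text{type}&\text{weights}&f\\[2pt]
\mathrm{I}&(0,0,0,j),\ j=1,2\quad&N\xi(x_1,x_2,x_3)+c\,t^jx_4^3+\cdots\\
\mathrm{II}&(0,0,1,1)&N\xi(x_1,x_2)+c\,t\,N\eta(x_3,x_4)+\cdots\\
\mathrm{III}&(0,0,1,2)&N\xi(x_1,x_2)+c\,tx_3^3+c't^2x_4^3+t\,l(x_1,x_2)x_3x_4+\cdots
\end{array}
$$
Here $c,c'$ are units, $l$ is an integral linear form, and the dots stand for arbitrary terms for which (\ref{weights}) is strict. In each case the special fibre consists of three planes permuted cyclically, in agreement with \cite{ABP}. That property is not sufficient: if $a\in\kappa^*$ is not a cube, the form $x_1^3+ax_2^3+t(x_3^3+x_4^3)$ has such a fibre and also a rational zero.
\end{ex}

The next lemma recognizes $\gamma$-bases by means of invariants.

\begin{lemma}\label{git}
Assume that $R(f)=\langle\gamma\rangle\ne0$. A weighted basis is a $\gamma$-basis if and only if its initial form is semistable.
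\end{lemma}
\begin{proof}
Let $(e_i,m_i)$ be a $\gamma$-basis, and suppose that $f_0$ is not semistable. Let $\kappa'$ be the perfect closure of $\kappa$. By Kempf \cite[\S\S3--4]{Ke}, there is a one-parameter subgroup of $\mathrm{SL}_n$ that drives $f_0$ to zero, whose weight flag is defined over $\kappa'$ and is stable under all linear automorphisms preserving $f_0$ up to a scalar. The form $f_0$ vanishes on the smallest nonzero subspace $U$ of this flag, because the subgroup acts on $f_0|_U$ with negative weight. The group $\mu_p$, acting by $x_i\mapsto\zeta^{m_i}x_i$, preserves $f_0$ and hence $U$. An eigenvector in $U$ is a nontrivial zero of one of the pieces over $\kappa'$. This is impossible, since $\kappa_\gamma\otimes\kappa'$ is a field.

Conversely, let $(e_i',m_i')$ be a weighted basis with semistable initial form. Write $e_i'=\sum_l x_{li}e_l$. We have $v(f(e_i'))\ge m_i'$ by (\ref{weights}). So by (\ref{normformula}) the matrix
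$$g=\big(x_{li}\,t^{(m_l-m_i')/p}\big)$$
has integral entries. Its reduction $\bar g$ has entries in $\kappa$, which are zero unless $m_l\equiv m_i'\pmod p$. The new initial form is $f_0\circ\bar g$. It is semistable, so $\bar g$ is invertible by (\ref{inv}). Hence $\bar g$ identifies the pieces of the two initial forms.
\end{proof}

\subsection{Dimension two}

Consider a prepared bundle, and let $P$ be a point on two anisotropic curves. Let $t_1,t_2\in\OO=\OO_{S,P}$ be their equations. After trivializing $E$ and $\mathcal L$, we view $f$ as a form on $\OO^n$ whose discriminant is invertible outside $t_1t_2=0$. The ring
$$\OO'=\OO[\tau_1,\tau_2]/(\tau_1^p-t_1,\ \tau_2^p-t_2)$$
is regular and local, with residue field $k$ and an action of $\Gamma=\mu_p\times\mu_p$. For $\omega\in\Z^2$ we write $\tau^\omega$ for the corresponding monomial.

\begin{lemma}\label{model}
There are a basis $e_1,\dots,e_n$ of $K^n$ and weights $\omega_i\in\{0,\dots,p-1\}^2$ such that
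$$\tilde f(x)=f\big(\textstyle\sum_i\tau^{-\omega_i}x_ie_i\big)$$
has coefficients in $\OO'$ and its reduction $f_P\in k[x_1,\dots,x_n]$ is semistable.
\end{lemma}
\begin{proof}
For $j=1,2$, choose a $\gamma$-basis $(e_{ji},m_{ji})$ along $t_j=0$. Being a $\gamma$-basis is an open condition, so we may take $e_{ji}\in K^n$. Let $M_j$ be the lattice over the discrete valuation ring $\OO'_{(\tau_j)}$ spanned by the vectors $\tau_j^{-m_{ji}}e_{ji}$. Put
$$M=\OO'[1/\tau_1\tau_2]^n\cap M_1\cap M_2 .$$
This is a finitely generated reflexive $\OO'$-module. Its localization is $M_j$ at $(\tau_j)$, and the standard lattice at the other height one primes. As $\OO'$ is regular of dimension two, $M$ is free. It is stable under $\Gamma$, whose order is invertible, so we can lift an eigenbasis of $M\otimes k$ to a basis of $M$ made of eigenvectors. These have the form $\tau^{-\omega_i}e_i$ with $e_i\in K^n$.

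At each height one prime, $f$ is integral on $M$ and has semistable reduction. This follows from Lemma \ref{git} at $(\tau_1)$ and $(\tau_2)$, and from smoothness elsewhere. So $\tilde f$ has coefficients in $\OO'$, and the ideal $(J_0(\tilde f),\dots,J_N(\tilde f))$ lies in no height one prime. This ideal is principal by (\ref{inv}), because the moduli map is regular at $P$. It is therefore the unit ideal.
\end{proof}

We view the weights as points of the affine plane $\mathbb F_p^2$. Each monomial $x^I$ of $f_P$ satisfies $\sum I_i\omega_i=0$ in $\mathbb F_p^2$, since an eigenvector of $\Gamma$ that is a unit of $\OO'$ is invariant.

\begin{defi}
The point $P$ is \emph{admissible} if the following two conditions hold:
\begin{itemize}
\item[(a)] the weights are distinct, and each $x_i^p$ occurs in $f_P$;
\item[(b)] for each affine line in $\mathbb F_p^2$, the restriction of $f_P$ to the variables with weight on this line is a product of linear forms.
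\end{itemize}
\end{defi}

The next proposition shows in particular that this does not depend on the choices made.

\begin{prop}\label{dim2}
The symbol $(t_1,t_2)$ is unramified at all discrete valuations of $K(Y)$ centred at $P$ if and only if $P$ is admissible.
\end{prop}
\begin{proof}
Assume that $P$ is admissible. Suppose that $(t_1,t_2)$ is ramified in a completion $(L,w)$ of $K(Y)$ centred at $P$. Then $q=(w(t_1),w(t_2))$ is nonzero modulo $p$. Moreover $t_1,t_2$ are independent in $L^*/L^{*p}$, so $L'=L(\tau_1,\tau_2)$ is Galois over $L$ with group $\Gamma$.

Let $\sum x_ie_i$ be a nontrivial zero of $f$ over $L$. The elements $\tilde x_i=\tau^{\omega_i}x_i$ give a zero of $\tilde f$. Say $\tilde x_1$ has the least valuation, and let $z_i$ be the residue of $\tilde x_i/\tilde x_1$. Then $f_P(z)=0$ and $z_1=1$. If $z_i\ne0$, then $\omega_i$ lies on the line $q\cdot(\omega-\omega_1)=0$. By (b), there is a linear relation over $k$ among the $z_i$. By (a), the coefficient of $z_1$ in it is nonzero. But $\Gamma$ acts on the residue field of $L'$, and the nonzero $z_i$ are eigenvectors for the distinct characters $\omega_i-\omega_1$. They are therefore linearly independent over $k$, a contradiction.

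Conversely, assume that the symbol is unramified at all valuations centred at $P$. Let $q=(q_1,q_2)$ be a pair of coprime positive integers, and let $v$ be the monomial valuation of $K$ with $v(t_j)=q_j$. Its residue field is $k(u)$, where $u$ is the residue of $t_1^{q_2}/t_2^{q_1}$. The class $\gamma=\partial_v(t_1,t_2)$ is that of $u$, so it is nonzero. By Lemma \ref{valuative} and Proposition \ref{dim1}, $R_v=\langle\gamma\rangle$.

Since $\tilde f$ has coefficients in $\OO'$, the $e_i$ form a weighted basis at $v$ with weights $m_i=q\cdot\omega_i$. Let $t$ be a uniformizer of $v$. The initial form is $f_P(\theta_1x_1,\dots,\theta_nx_n)$, where $\theta_i\ne0$ is the residue of $\tau^{\omega_i}t^{-m_i/p}$ in an algebraic closure of $k(u)$. This form is semistable, so we have a $\gamma$-basis by Lemma \ref{git}. Its pieces therefore split into linear factors over an algebraic closure. This is (b) for the lines $q\cdot\omega=j$, and every line arises for some $q$.

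The pieces also have no nontrivial zero over $k(u)$, so each $x_i^p$ occurs in $f_P$. If $\omega_i=\omega_l$ with $i\neq l$, then $\theta_i=\theta_l$. A zero over $k$ of the restriction of $f_P$ to $x_i,x_l$ would then be a zero of a piece. So the weights are distinct, which proves (a).
\end{proof}

\begin{ex}\label{nodes}
Let $p=3$ and $n=4$. Three points of $\mathbb F_3^2$ add up to zero exactly when they are equal or form a line. Four distinct points either contain a line or form a parallelogram. Hence $P$ is admissible exactly when, after permuting and rescaling the variables, one of the following holds:
$$
\begin{array}{ll}
\text{weights}&f_P\\[2pt]
\omega,\ \omega+\epsilon,\ \omega+\epsilon',\ \omega+\epsilon+\epsilon'\qquad&x_1^3+x_2^3+x_3^3+x_4^3\\
\omega,\ \omega+\epsilon,\ \omega+2\epsilon,\ \omega+\epsilon'&x_1^3+x_2^3+x_3^3-3x_1x_2x_3+x_4^3
\end{array}
$$
Here $\epsilon,\epsilon'$ is a basis of $\mathbb F_3^2$. Admissibility does not follow from the conditions along curves. For $x_1^3+t_1t_2x_2^3+t_1^2t_2^2x_3^3+t_1x_4^3$, both axes have type III and absorb the residues of $(t_1,t_2)$, but the origin is not admissible.
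\end{ex}

\subsection{A formula for all hypersurface bundles}

\begin{thm}\label{formula}
Let $k$ be an algebraically closed field, let $p$ be a prime invertible in $k$, and let $S$ be a smooth projective surface over $k$. Let $\pi:X\to S$ be any hypersurface bundle of degree $p$ in $n>p$ variables, with generic fibre $Y$. Blow up $S$ so that the bundle is prepared. Let $C_1,\dots,C_r$ be the components of $\Delta$ along which $f$ has a $\gamma$-basis, with classes $\gamma_i\in H^1(k(C_i))[p]$. Let $A\subset(\Z/p)^r$ be the subgroup of vectors $\underline a$ such that:
\begin{itemize}
\item[(i)] $\sum_i a_i\,\partial_P\gamma_i=0$ for every closed point $P$;
\item[(ii)] $a_i\,\partial_P\gamma_i=0$ for every point $P\in C_i\cap C_j$, $i\ne j$, that is not admissible;
\item[(iii)] the class of $(a_i\gamma_i)_i$ in $H^3_{\acute et}(S,\Q/\Z)$ is zero.
\end{itemize}
Then $\Br_{vert}(X)=B/\Am(Y)$, and the relations $\partial_{C_i}\alpha=a_i\gamma_i$ define an exact sequence
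$$0\to\Br S\to B\to A\to0 .$$
If $S$ is rational, then (iii) is automatic and $B\simeq A$. If moreover $n\ge5$, or $Y$ is a cubic surface whose lines are permuted transitively by $G_K$, then $\Br_{nr}(X)\simeq A$.
\end{thm}
\begin{proof}
By Proposition \ref{dim1} and Remark \ref{split}, we have $R_{C_i}=\langle\gamma_i\rangle$, and $R_D=0$ for all other curves $D$.

Let $\underline a\in A$. By (i), (iii) and (\ref{BO}), there is $\alpha\in\Br K$ with residue $a_i\gamma_i$ along each $C_i$ and no other residues. It is unique modulo $\Br S$. We show that every such $\alpha$ lies in $B$. Let $w$ be a discrete valuation of $K(Y)$. There are three cases.
\begin{enumerate}
\item If $w$ is trivial on $K$, then $\partial_w\alpha=0$.
\item If $w$ is centred at a curve $D$, then $\partial_D\alpha\in R_D$, and Lemma \ref{valuative} gives $\partial_w\alpha=0$.
\item Suppose that $w$ is centred at a closed point $P$. If all $a_i\partial_P\gamma_i$ are zero, then $\alpha$ vanishes in the completion by (\ref{local}). Otherwise $P$ lies on two of the $C_i$ by (i), and it is admissible by (ii). In the completion $\alpha$ is a multiple of $(t_1,t_2)$, so $\partial_w\alpha=0$ by Proposition \ref{dim2}.
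\end{enumerate}

Conversely, let $\alpha\in B$. By Lemma \ref{valuative}, its residues along curves are given by a vector $\underline a\in(\Z/p)^r$. Conditions (i) and (iii) follow from (\ref{BO}). Suppose that $P\in C_i\cap C_j$ and $a_i\partial_P\gamma_i\ne0$. By (\ref{local}), the symbol $(t_1,t_2)$ is a multiple of $\alpha$ in every completion of $K(Y)$ centred at $P$. It is therefore unramified there, and $P$ is admissible by Proposition \ref{dim2}. This proves (ii).

The last assertion follows from Proposition \ref{horizontal}, since transitivity on the lines implies (a) there and also that $\Lambda^{G_K}$ has rank one.
\end{proof}

We now return to cubic surfaces. The first corollary gives many classes to which Proposition \ref{spec} applies. In contrast with $H^2_{nr,\pi}$, no extra condition is needed along curves of types I and II or at closed points.

\begin{coro}\label{reference}
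Consider a prepared cubic surface bundle. Let $\alpha\in B$ vanish in $K_{C_i}(Y)$ for each $C_i$ of type III. Then $\alpha$ is locally trivial on $Y$. In particular, if its image in $\Br k(X)$ has order $3$, then $X$ is a reference variety.
\end{coro}
\begin{proof}
Let $(L,w)$ be a completion of $K(Y)$ with $w$ nontrivial on $K$, and let $x$ be a nontrivial zero of $f$ over $L$. If $w$ is centred at a curve $D$ that is not anisotropic or has type III, then $\alpha$ vanishes on $Y_{K_D}$, and hence over $L$.

Suppose that $w$ is centred at a curve $D$ of type I or II. As in Example \ref{types}, write $f=N\xi+bN\eta+h$. Here $N$ is the norm of $K_D(a^{1/3})$ for a unit $a$, we have $v_D(b)\in\{1,2\}$, and $h$ collects the terms for which (\ref{weights}) is strict. Comparing residues shows that $\alpha$ is a multiple of $(a,b)$ over $K_D$. We may assume that $a$ is not a cube in $L$. By Lemma \ref{norm}(i), at the point $x$ we have
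$$\min\{w(N\xi),w(bN\eta)\}=\min_i\,(3w(x_i)+em_i)<w(h).$$
So $(a,b)_L=0$ by Lemma \ref{norm}(ii).

Suppose that $w$ is centred at a closed point $P$. By (\ref{local}) and the theorem, we may assume that $P$ is admissible, and we must show that $(t_1,t_2)_L=0$. Lift $\omega,\epsilon,\epsilon'$ of Example \ref{nodes} to $\Z^2$, and let $c,a,b$ be the monomials in $t_1,t_2$ with these exponents. Then $(a,b)=\pm(t_1,t_2)$. Multiplying the $e_i$ by monomials, we may use the weights listed there as elements of $\Z^2$. With $\tilde x_i=\tau^{\omega_i}x_i$, we get $f_P(\tilde x)=c\,(N\xi+bN\eta)$, where in the two cases
$$(\xi,\eta)=(x_1+a^{1/3}x_2,\ x_3+a^{1/3}x_4)\quad\text{or}\quad(x_1+a^{1/3}x_2+a^{2/3}x_3,\ x_4).$$
Since $\tilde f(\tilde x)=0$, we have $w(f_P(\tilde x))>\min_i w(\tilde x_i^3)$. Again either $a$ is a cube in $L$ or Lemma \ref{norm} applies, and $(a,b)_L=0$.
\end{proof}

The group $H^2_{nr,\pi}$ is defined in terms of $S$ itself, so in the second corollary we do not blow up. Let $B_\pi\subset\Br K$ be the group of classes that vanish in $K_x(Y)$ for all $x\in S$ of positive codimension. By \cite[Definition 2.1]{P2},
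$$H^2_{nr,\pi}(k(X)/k,\Z/3)=B_\pi[3]/\Am(Y).$$
Let $b_x\in\Br K_x$ be the class of a Severi--Brauer surface to which $Y_{K_x}$ contracts, and put $b_x=0$ if there is none. Thus $b_x$ generates $\Am(Y_{K_x})$.

\begin{coro}\label{relative}
Let $\pi:X\to S$ be any cubic surface bundle over a smooth projective surface, with $\mathrm{char}\,k\ne3$. Let $C_1,\dots,C_r$ be its anisotropic curves, with classes $\gamma_i$. Then $B_\pi/\Br S$ is the group of $\underline a\in(\Z/3)^r$ that satisfy (i) and (iii) of Theorem \ref{formula} and the following two conditions:
\begin{itemize}
\item[(ii$'$)] $a_i=0$ whenever $b_{C_i}=0$;
\item[(ii$''$)] at each singular point $P$ of $\bigcup C_i$, the residues induced by $(a_i\gamma_i)_i$ at the height one primes of $\widehat\OO_{S,P}$ are those of a multiple of $b_P$.
\end{itemize}
\end{coro}
\begin{proof}
A class $\alpha$ lies in $B_\pi$ if and only if $\alpha_{K_x}\in\langle b_x\rangle$ for all $x$. For a curve $D$, the class $b_D$ vanishes over every extension of $K_D$ over which $Y$ has a point. So $\partial_Db_D\in R_D$ by (\ref{funct}). The residue is injective on $\Br K_D$, and $R_D$ has order at most $3$ by Proposition \ref{dim1}. The conditions along curves therefore say that the residues of $\alpha$ are given by a vector $\underline a$ satisfying (ii$'$). By (\ref{BO}), such a vector comes from a class exactly when (i) and (iii) hold.

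A class in $\Br K_P$ is determined by its residues. If $P$ is not a singular point of $\bigcup C_i$, then (i) gives $\alpha_{K_P}=0$. At a singular point, the condition $\alpha_{K_P}\in\langle b_P\rangle$ is (ii$''$).
\end{proof}

For a given bundle, Theorem \ref{formula} is applied in four steps:
\begin{enumerate}
\item blow up $S$ until $\Delta$ has simple normal crossings and the moduli map is regular;
\item find the components of $\Delta$ along which $f$ has a $\gamma$-basis (for cubic surfaces, those of type I, II or III), and record the classes $\gamma_i$;
\item at each crossing point of two such components where the $\gamma_i$ ramify, compute $f_P$ and test whether $P$ is admissible;
\item solve the linear conditions (i)--(iii) over $\Z/p$.
\end{enumerate}

\end{document}
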